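\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\title{Disjoint paths in unions of tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ pairs of vertices are to be joined by vertex-disjoint directed paths, in a digraph whose vertex set is the union of $c$ sets each inducing a semicomplete digraph. Chudnovsky, Scott and Seymour proved that, for fixed $c$ and $k$, one can decide in polynomial time whether this is possible. We give a short proof. It lowers the exponent of the running time from about $4(ck)^5$ to $O(c^2k^3)$, and the algorithm need not be told the $c$ sets. With a further argument the method handles all digraphs of bounded stability number, answering a question of the same authors.
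\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel edges, although $uv$ and $vu$ may both be edges. Paths are directed, and may consist of a single vertex. A {\em linkage} in a digraph $G$ is a subdigraph, possibly null, each of whose components is a path. A {\em problem instance} consists of $G$ and distinct vertices $s_1,t_1,\ldots,s_k,t_k$. A {\em solution} is a linkage with components $P_1,\ldots,P_k$, where $P_i$ runs from $s_i$ to $t_i$, and deciding whether one exists is the {\em $k$ vertex-disjoint paths problem}. Throughout, $n=|V(G)|$.

The problem is NP-complete already for $k=2$, by a theorem of Fortune, Hopcroft and Wyllie~\cite{FHW}, so it is natural to restrict $G$. A {\em clique} is a set of vertices every two of which are joined by an edge in at least one direction, and $G$ is {\em semicomplete} if $V(G)$ is a clique; tournaments are the main example. Bang-Jensen and Thomassen~\cite{BT} solved the case $k=2$ for semicomplete digraphs, and Chudnovsky, Scott and Seymour~\cite{CSS1} solved it for every fixed $k$. The latter authors then proved~\cite{CSS2}:

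\begin{thm}\label{old}
Fix $c,k\ge 1$. Given a partition of $V(G)$ into $c$ cliques, the $k$ vertex-disjoint paths problem can be solved in time $O(n^t)$, where $t$ is about $4(ck)^5$ when $c,k$ are large.
\end{thm}

Some growth of the exponent is to be expected, since Gomes, Lopes and Sau~\cite{GLS} showed that the problem is W[1]-hard with parameter $c+k$. Our purpose is to give a short proof of \ref{old}, in the following stronger form.

\begin{thm}\label{main}
Fix $c,k\ge 1$. If $V(G)$ can be partitioned into $c$ cliques, the $k$ vertex-disjoint paths problem can be solved in time $O(n^t)$, where $t=24c^2k^2(k+4)+O(1)$. The partition need not be given.
\end{thm}

Several ideas are taken from \cite{CSS1,CSS2}: growing a subset of a smallest solution one vertex at a time while keeping planar matchings small; turning a cycle of large planar matchings into a shortcut; and recognizing the vertices already used as out-neighbours of a few recent ones. Section 2 explains what is different. The proof itself occupies sections 3--5, and uses no result from elsewhere.

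A set of vertices is {\em stable} if no two of them are joined by an edge, and the {\em stability number} of $G$ is the maximum size of such a set. A union of $c$ cliques has stability number at most $c$. Fradkin and Seymour~\cite{FS} solved the edge-disjoint problem for bounded stability number. The vertex-disjoint case was raised in \cite{CSS2}, with the suspicion that it might be NP-complete; it is listed as open in \cite{GLS}, and we know of no later solution. In section 6, which is not needed for \ref{main}, we show:

\begin{thm}\label{stable}
Fix $\alpha,k\ge 1$. The $k$ vertex-disjoint paths problem can be solved in polynomial time in digraphs with stability number at most $\alpha$.
\end{thm}

\section{What has to be remembered}

Let $L$ be a solution with as few vertices as possible, and imagine building it one vertex at a time. At a typical moment we have the subdigraph $L[B]$ of $L$ induced on some set $B$, and the set $A=V(L)\setminus B$ is still to come. Any linkage with the same pairs of ends as $L[B]$ would serve equally well, provided that it avoids $A$. So we would like to order $V(L)$ in such a way that, at every moment,
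\begin{itemize}
\item $L[B]$ has boundedly many components; and
\item some set $D$, from a polynomially long list made in advance, includes $B$ and is disjoint from $A$.
\end{itemize}
This is also the plan of \cite{CSS2}. We carry it out differently in two ways.

First, the ordering in \cite{CSS2} comes from two rerouting arguments, one within a clique and one that limits how often a path alternates between cliques. We split $V(L)$ into ``tracks'' and bound the planar matchings between all pairs of tracks. The edges of $L$ from one track to another themselves form a planar matching, so one rerouting argument gives both bullets.

Second, the algorithm of \cite{CSS2} forgets the partial linkage, and avoids using a vertex twice by requiring each set $D$ to be a subset of the next. To arrange this, it must control the vertices outside $L$ as well. We instead store an actual linkage for each $D$ and each list of ends, breaking ties so that $L[B]$ is sure to be the one stored. Then the sets $D$ need not be nested, and it is irrelevant which vertices outside $L$ they contain.

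\section{Rings and the key lemma}

A solution is {\em minimum} if no solution has fewer vertices. In this section and the next, $L$ is a minimum solution, with paths $P_1,\ldots,P_k$.

A {\em track} is a subset of some $V(P_i)$ containing no two consecutive vertices of $P_i$. We order it along $P_i$. Every edge of $G$ with both ends in a track goes from the later end to the earlier, since otherwise it would shorten $P_i$. In particular, if a track is a clique, then each of its vertices has an edge to every earlier one.

Let $\T$ be a partition of $V(L)$ into tracks, and let $m\ge1$. An {\em $m$-ring} of $\T$ consists of distinct tracks $T_1,\ldots,T_p\in\T$, where $p\ge 1$, and vertices
$$u_d^1<\cdots<u_d^m<v_d^1<\cdots<v_d^m$$
of each $T_d$, such that $u_d^jv_{d+1}^j$ is an edge of $G$ for all $d$ and $j$. (Subscripts in a ring are read modulo $p$.)

\begin{thm}\label{noring}
If every member of $\T$ is a clique, then $\T$ has no $(k+3)$-ring.
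\end{thm}
\Proof
Let $m=k+3$, suppose that there is an $m$-ring, and let $S$ be the set of its $2pm$ vertices. For each $i$ such that $P_i$ meets $S$, let $Q_i$ be the subpath of $P_i$ from its first vertex in $S$ to its last. Thus the paths $Q_i$ cover $S$. Each track lies within one path of $L$, so $Q_i$ runs from $u_a^1$ to $v_b^m$ for some $a,b$ depending on $i$. Put
$$R_i=\{u_a^1,\ v_{a+1}^1,\ u_{b-1}^m,\ v_b^m\}.$$
Different values of $i$ give different values of $a$, and different values of $b$; so the sets $R_i$ are pairwise disjoint.

Since the tracks are cliques, $v_d^ju_d^{j'}$ is an edge for all $d,j,j'$. Hence, for each $j$, the vertices
$$v_1^j,\ u_1^j,\ v_2^j,\ u_2^j,\ \ldots,\ v_p^j,\ u_p^j$$
form a directed cycle $Z^j$. Moreover, $v_{a+1}^1$ has an out-neighbour in this cycle, and $u_{b-1}^m$ has an in-neighbour in it. Consequently there is a path $Q_i'$ from $u_a^1$ to $v_b^m$ with vertex set included in $R_i\cup V(Z^{i+1})$.

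As $2\le i+1\le m-2$, the paths $Q_i'$ are pairwise disjoint, lie within $S$, and miss $Z^{m-1}$. So replacing each $Q_i$ by $Q_i'$ gives a solution with fewer vertices than $L$, a contradiction. This proves \ref{noring}.~\bbox

Let $X,Y$ be disjoint sets, each a subset of a track. A {\em planar matching} from $X$ to $Y$ is a set of edges $x_1y_1,\ldots,x_\ell y_\ell$ of $G$, with $x_1<\cdots<x_\ell$ in $X$ and $y_1<\cdots<y_\ell$ in $Y$. Given $\T$ and $m$, we call $B\subseteq V(L)$ {\em acceptable} if, writing $A=V(L)\setminus B$,
\begin{itemize}
\item $B\cap T$ is an initial segment of $T$, for each $T\in\T$; and
\item for all $T,T'\in\T$, possibly equal, every planar matching from $B\cap T$ to $A\cap T'$ has at most $m$ edges.
\end{itemize}
A {\em chain} for $L$ is a sequence $\emptyset=B_0\subset B_1\subset\cdots\subset B_r=V(L)$ with $|B_h|=h$ for each $h$. Here is the key lemma.

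\begin{thm}\label{chain}
If $\T$ has no $m$-ring, there is a chain for $L$ all of whose terms are acceptable.
\end{thm}
\Proof
The empty set is acceptable, so it suffices to show that every acceptable $B\ne V(L)$ can be enlarged by one vertex. Let $A=V(L)\setminus B$. Among the members of $\T$ that meet $A$, draw an arrow from $T$ to $T'$ whenever there is a planar matching with $m$ edges from $B\cap T$ to $A\cap T'$. In each track the vertices of $B$ precede those of $A$, so a directed cycle of arrows (or a loop) would give an $m$-ring. Hence some $T\in \T$ meets $A$ and has no arrow leaving it.

Move the first vertex $v$ of $A\cap T$ from $A$ to $B$. The first condition for acceptability still holds. A planar matching as in the second condition either was present before the move, or has an edge with tail $v$. In the latter case it has fewer than $m$ other edges, because no arrow left $T$. So the second condition holds too. This proves \ref{chain}.~\bbox

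\section{Fencing off the future}

Next we show that acceptable sets have the two properties asked for in section 2. Suppose that $|\T|\le q$.

\begin{thm}\label{few}
Let $B$ be acceptable, and let $A=V(L)\setminus B$. Then
\begin{itemize}
\item[\rm(a)] $L[B]$ has at most $q^2m+k$ components; and
\item[\rm(b)] for each $T\in\T$, any $m+1$ vertices of $B\cap T$ have at most $qm$ common out-neighbours in $A$.
\end{itemize}
\end{thm}
\Proof
For $T,T'\in\T$, the edges of $L$ from $B\cap T$ to $A\cap T'$ all lie on one path, so they form a planar matching. Thus at most $q^2m$ edges of $L$ go from $B$ to $A$. Each component of $L[B]$ ends at the tail of such an edge or at one of $t_1,\ldots,t_k$, and (a) follows. If (b) fails, then $m+1$ of the common out-neighbours lie in the same member of $\T$, giving a planar matching with $m+1$ edges, a contradiction. This proves \ref{few}.~\bbox

For $X\subseteq V(G)$, let $X^+$ consist of $X$ and all vertices of $G$ with more than $m$ in-neighbours in $X$. Let $\D(x,z)$ be the family of all sets
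$$(X_1^+\cup\cdots\cup X_q^+)\setminus Z,$$
where $X_1,\ldots,X_q\subseteq V(G)$ have size at most $x$, and $Z\subseteq V(G)$ has size at most $z$. This family has at most $(n+1)^{qx+z}$ members, and can be listed from $G$ and the numbers $m,q,x,z$, without knowing $L$.

\begin{thm}\label{fence}
If every member of $\T$ is a clique and $B$ is acceptable, then $B=D\cap V(L)$ for some $D\in\D(m+1,q^2m)$.
\end{thm}
\Proof
For $T\in\T$, let $X_T$ consist of the last $m+1$ vertices of $B\cap T$, or all of them if there are fewer. Each vertex of $T$ has an edge to every earlier one, so $B\cap T\subseteq X_T^+$. By \ref{few}(b), $X_T^+$ contains at most $qm$ vertices of $A=V(L)\setminus B$. Thus the union of the sets $X_T^+$ includes $B$, and meets $A$ in a set $Z$ of size at most $q^2m$. Deleting $Z$ from this union gives $D$. This proves \ref{fence}.~\bbox

\section{The algorithm}

The {\em pattern} of a linkage is the set of pairs $(u,v)$ such that one of its components runs from $u$ to $v$. We use dynamic programming over patterns, a standard approach to linkage problems (see \cite{JRST}, for instance), together with the usual device of breaking ties by powers of two.

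\begin{thm}\label{algorithm}
Suppose that we are given a problem instance, an integer $w\ge1$, and a nonempty family $\D$ of subsets of $V(G)$. Suppose also that every minimum solution $L$ has a chain in which each term $B$ satisfies:
\begin{itemize}
\item $L[B]$ has at most $w$ components; and
\item $B=D\cap V(L)$ for some $D\in\D$.
\end{itemize}
Then we can decide whether there is a solution in time $|\D|^2n^{2w+O(1)}$.
\end{thm}
\Proof
Give the edges of $G$ the weights $1,2,4,8,\ldots$, and let the weight of a linkage be the sum of the weights of its edges. The weight determines the edge set, and the pattern determines the one-vertex components. So distinct linkages with the same pattern have distinct weights.

We compute sets $\F_0,\ldots,\F_n$, where $\F_h$ is a set of $h$-vertex linkages. The only member of $\F_0$ is the null linkage. For $h=1,\ldots,n$, round $h$ is as follows.
\begin{itemize}
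\item List the {\em candidates}: the linkages with at most $w$ components from which a member of $\F_{h-1}$ can be obtained by deleting one vertex.
\item For each $D\in\D$ and each pattern, put into $\F_h$ the lightest candidate that has this pattern and has all its vertices in $D$, if there is one.
\end{itemize}
We answer ``yes'' if some $\F_h$ contains a solution, and ``no'' otherwise.

Clearly ``yes'' is never wrong. Suppose then that there is a solution. Let $L$ be the lightest of the minimum solutions, and let $B_0,\ldots,B_r$ be a chain for $L$ as in the hypothesis.

\medskip
\noindent(1) {\em $L[B_h]\in\F_h$ for $0\le h\le r$.}
\medskip

This holds for $h=0$, and we use induction. Let $h\ge1$. Since $L[B_{h-1}]\in\F_{h-1}$, the linkage $L[B_h]$ is a candidate in round $h$. Choose $D\in\D$ with $D\cap V(L)=B_h$, and let $K$ be the candidate selected for $D$ and the pattern of $L[B_h]$. Then $K$ has $h$ vertices, and none of them is in $V(L)\setminus B_h$. So if in $L$ we replace each component of $L[B_h]$ by the component of $K$ with the same ends, we obtain a solution with as many vertices as $L$. By the choice of $L$, it follows that $K$ is not lighter than $L[B_h]$. Hence $K=L[B_h]$. This proves (1).

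\medskip
In particular $L\in\F_r$, and the answer is ``yes''.

For the running time, there are at most $(n^2+1)^w$ patterns with at most $w$ pairs, so $|\F_h|\le|\D|(n^2+1)^w$. Each member of $\F_{h-1}$ yields at most $n^3$ candidates, since we need only choose the new vertex and its predecessor and successor, if any. For each candidate and each $D\in\D$, we spend time $n^{O(1)}$ updating the lightest linkage found so far for $D$ and that pattern. There are $n$ rounds. This proves \ref{algorithm}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
Let $m=k+3$, $q=2ck$ and $w=q^2(m+1)$, and let $\D=\D(m+1,q^2m)$. Thus $|\D|\le(n+1)^{2w}$. Let $L$ be any minimum solution, and take a partition of $V(G)$ into $c$ cliques. Classify the vertices of $L$ by their path, their clique, and the parity of their position on the path. This partitions $V(L)$ into at most $q$ tracks, each a clique. By \ref{noring} and \ref{chain}, $L$ has a chain of acceptable sets. By \ref{few}(a) and \ref{fence}, this chain satisfies the hypothesis of \ref{algorithm}, since $q^2m+k\le w$. So the problem can be solved in time $O(n^t)$, where
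$$t=6w+O(1)=24c^2k^2(k+4)+O(1).$$
The cliques were used only in the analysis. This proves \ref{main}.~\bbox

When there is a solution, the first one that the algorithm stores is minimum. So, as in \cite{CSS2}, we also learn the least number of vertices in a solution.

\section{Bounded stability number}

Cliques were needed only for \ref{noring} and \ref{fence}. To prove \ref{stable} we use tracks in which a missing edge can be replaced by many two-edge paths. They are supplied by the following lemma about undirected graphs, whose last step is modelled on an argument of Berger et al.~\cite{heroes} for colouring tournaments.

\begin{thm}\label{colour}
Let $m\ge1$, and let $H$ be a graph with stability number at most $\alpha$ and with a linearly ordered vertex set. Call a pair $u<v$ {\em bad} if $u,v$ are nonadjacent and fewer than $m$ of their common neighbours lie between them. Then $V(H)$ can be coloured with $(4^\alpha-1)m$ colours so that no bad pair is monochromatic.
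\end{thm}
\Proof
We use induction on $\alpha$; if $\alpha=0$ then $H$ is null. Let $\alpha\ge1$ and $f=(4^{\alpha-1}-1)m$. Call a subset of $V(H)$ {\em easy} if it can be coloured with $2f+m$ colours so that no bad pair is monochromatic.

\medskip
\noindent(1) {\em If $u<v$ is a bad pair, then $\{x:u<x\le v\}$ is easy.}
\medskip

The members of this set that are nonadjacent to $u$, among them $v$, induce a subgraph with stability number at most $\alpha-1$. So do those of the others that are nonadjacent to $v$. A bad pair remains bad in every induced subgraph containing it, so by induction $f$ colours suffice for each of these two parts. Fewer than $m$ vertices remain, and we give each a new colour. This proves (1).

\medskip
Divide $V(H)$ into successive intervals $I_1,I_2,\ldots$, making each in turn as long as possible subject to being easy. No bad pair meets both $I_i$ and $I_j$ with $j\ge i+2$, for then by (1) we could have lengthened $I_{i+1}$. So we may use one set of $2f+m$ colours for all the odd-numbered intervals, and another for the even-numbered ones. Since $4f+2m\le(4^\alpha-1)m$, this proves \ref{colour}.~\bbox

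Now we can replace \ref{noring}. We keep the new paths apart by a random colouring, in the spirit of colour-coding~\cite{AYZ}.

\begin{thm}\label{noring2}
For all $\alpha,k\ge1$ there exist $m,q$ with the following property. If $G$ has stability number at most $\alpha$ and $L$ is a minimum solution, then $V(L)$ has a partition into at most $q$ tracks that has no $m$-ring.
\end{thm}
\Proof
Put $q=2k4^\alpha m$, where $m>4k+1$ is so large that
$$kq(m^2+1)\,\varepsilon<1,\qquad\text{with }\ \varepsilon=(1-k^{-2})^{m-4k-1}.$$
Such an $m$ exists because $q$ is linear in $m$. Split each path of $L$ by parity into two tracks, and apply \ref{colour} to the undirected graph that $G$ induces on each of them. The colour classes form a partition $\T$ of $V(L)$ into at most $q$ tracks. Since all edges within a track go backwards, we have:

\medskip
\noindent(1) {\em If $u<v$ belong to the same member of $\T$ and $vu$ is not an edge, then at least $m$ vertices $x$ lie between $u$ and $v$ on their path and are such that $vx,xu$ are edges.}
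\medskip

Suppose that $\T$ has an $m$-ring. Define $S$, the paths $Q_i$ and the pairwise disjoint sets $R_i$ as in the first paragraph of the proof of \ref{noring}. Let $U$ be the union of the sets $V(Q_i)$, and let $R$ consist of $u_1^2$ and the vertices in the sets $R_i$. Thus $|R|\le4k+1$.

\medskip
\noindent(2) {\em We can colour $U\setminus R$ with colours $1,\ldots,k$ so that, for every colour $i$ and all $d\in\{1,\ldots,p\}$:
\begin{itemize}
\item for some $j$, both ends of the edge $u_d^jv_{d+1}^j$ have colour $i$; and
\item for all $j,j'$, there is a path from $v_d^j$ to $u_d^{j'}$ whose internal vertices (if any) have colour $i$.
\end{itemize}}

Choose the colours independently and uniformly. There are at most $kq(m^2+1)$ requirements. For one of the first kind, at least $m-4k-1$ of the $m$ disjoint edges in question avoid $R$, so it fails with probability at most $\varepsilon$. One of the second kind holds automatically if $v_d^ju_d^{j'}$ is an edge. Otherwise (1) provides $m$ possible middle vertices, all in $U$, and at least $m-4k-1$ of them are not in $R$; so again it fails with probability at most $\varepsilon$. The choice of $m$ now proves (2).

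\medskip
Let $Q_i$ run from $u_a^1$ to $v_b^m$. Start with the edge $u_a^1v_{a+1}^1$, and go round the ring, using alternately the paths and the edges of colour $i$ given by (2), until we first arrive at some $v_{b-1}^j$. From there take the path to $u_{b-1}^m$ given by (2), and finish with the edge $u_{b-1}^mv_b^m$. This walk includes a path $Q_i'$ from $u_a^1$ to $v_b^m$, each vertex of which is in $R_i$ or has colour $i$. The paths $Q_i'$ are pairwise disjoint and lie within $U\setminus\{u_1^2\}$. Replacing each $Q_i$ by $Q_i'$ therefore contradicts that $L$ is minimum. This proves \ref{noring2}.~\bbox

\noindent{\bf Proof of \ref{stable}.}\ \
Take $m,q$ as in \ref{noring2}, and let $x=(m+1)\alpha$ and $z=2^xq^2m$. Let $L$ be any minimum solution, and let $\T$ be the partition given by \ref{noring2}. By \ref{chain}, $L$ has a chain of acceptable sets. In view of \ref{few}(a) and \ref{algorithm}, it suffices to show that every acceptable $B$ equals $D\cap V(L)$ for some $D\in\D(x,z)$.

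For each $T\in\T$, start with $X_T=\emptyset$ and scan $B\cap T$ from last to first, adding a vertex to $X_T$ unless it already has more than $m$ in-neighbours in $X_T$. At the end, $B\cap T\subseteq X_T^+$. Since edges within $T$ go backwards, each vertex of $X_T$ is joined to at most $m$ later vertices of $X_T$. Hence greedy colouring divides $X_T$ into $m+1$ stable sets, and so $|X_T|\le x$.

Let $A=V(L)\setminus B$. Every vertex of $A\cap X_T^+$ is a common out-neighbour of some $m+1$ vertices of $X_T$, so by \ref{few}(b) there are at most $2^xqm$ such vertices. Thus the union of the sets $X_T^+$ includes $B$ and contains at most $z$ vertices of $A$. Deleting these gives the required set $D$. This proves \ref{stable}.~\bbox

\end{document}
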